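\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\inj}{\mathbf{i}_{\M}}
\newcommand{\len}{\operatorname{l}}
\newcommand{\dis}{\operatorname{d}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Counting non-collared geodesics]{Counting non-collared geodesics in closed hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Luo and Markovi\'c proved that in a closed hyperbolic manifold of dimension $n\ge 3$, most closed geodesics of length about $r$ are $r^{-\kappa}$-collared, provided $\kappa>\frac{3}{n-2}$. We give a short proof by counting orbit points in balls. It works for every $\kappa>\frac{2}{n-2}$.
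\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a closed connected hyperbolic manifold of dimension $n\ge 3$, with distance function $\dis_\M$. For $T>0$ we write $\Sp^T=\R/T\Z$, and $\dis_\Sp$ stands for the distance on this circle.

\begin{definition}
A closed geodesic of length $\len(\gamma)$ is a unit speed geodesic $\gamma:\Sp^{\len(\gamma)}\to\M$, taken up to rotation of the circle. It is simple if it is injective.
\end{definition}

\begin{definition}[\cite{l-m}]
A closed geodesic $\gamma$ is $\delta$-collared if the equality
$$
\dis_\M(\gamma(x),\gamma(y))=\dis_\Sp(x,y)
$$
holds for all $x,y\in\Sp^{\len(\gamma)}$ for which the left side is less than $\delta$.
\end{definition}

Write $\Gamma_{r,\epsilon}$ for the set of closed geodesics with $|\len(\gamma)-r|<\epsilon$, and $\Gamma^\delta_{r,\epsilon}$ for the set of those among them that fail to be $\delta$-collared.

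\begin{theorem}\label{thm-main}
Fix $\kappa>\frac{2}{n-2}$ and $\epsilon>0$, and put $\delta=r^{-\kappa}$. Then
$$
\lim_{r\to\infty}\frac{|\Gamma^\delta_{r,\epsilon}|}{|\Gamma_{r,\epsilon}|}=0.
$$
\end{theorem}

For $\kappa>\frac{3}{n-2}$ this is the main theorem of Luo and Markovi\'c \cite{l-m}. Since collared geodesics are simple, it shows that $\M$ has infinitely many simple closed geodesics, which settled the closed case of Reid's question \cite[Problem 3.16]{b-k-r} (orientable cusped 3-manifolds had been treated by Kuhlmann \cite{kuhlmann}). Independently, Han and Yang \cite{h-y} used algebraic methods to prove that non-simple closed geodesics are exponentially rare in every finite volume hyperbolic manifold of dimension at least three.

\subsection{Notation and conventions}
We write $\M=G\backslash\Ha^n$, where $G$ is the deck group, and $\dis$ for the distance in $\Ha^n$. If $\inj>0$ is the injectivity radius of $\M$, then $\dis(x,gx)\ge 2\inj$ for all $x\in\Ha^n$ and $g\in G\setminus\{1\}$. The letters $C,C_1,C_2,\dots$ and $K$ denote positive constants determined by $\M$.

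A lift of a closed geodesic $\gamma$ is a unit speed geodesic $\alpha:\R\to\Ha^n$ which projects to $\gamma$, with any starting point. For each lift there is an element $g\in G$ such that
\begin{equation}\label{eq-deck}
g\alpha(t)=\alpha(t+\len(\gamma)),\qquad t\in\R.
\end{equation}
Observe that $g$ determines $\gamma$, because $\alpha$ is its oriented axis and $\len(\gamma)$ is its translation length.

\subsection{The counting estimate}
Let $\NC^\delta_r$ be the set of closed geodesics of length at most $r$ that are not $\delta$-collared. We deduce Theorem \ref{thm-main} from the following bound.

\begin{theorem}\label{thm-count}
There is a constant $C$ such that for $r\ge 1$ and $e^{-r/4}\le\delta\le 1$,
$$
|\NC^\delta_r|\le C\,r\,\delta^{n-2}e^{(n-1)r}.
$$
\end{theorem}

\begin{remark}
The choice $\delta=e^{-r/4}$ shows that at most $Cre^{(n-1-\frac{n-2}{4})r}$ closed geodesics of length at most $r$ are non-simple. This recovers the theorem of Han and Yang for closed manifolds. We do not treat cusps.
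\end{remark}

\subsection{Proof of Theorem \ref{thm-main}}
As in \cite{l-m}, we use the prime geodesic theorem of Margulis \cite{margulis}: the number $N(r)$ of oriented primitive closed geodesics in $\M$ of length at most $r$ satisfies $N(r)\sim e^{(n-1)r}/((n-1)r)$ as $r\to\infty$. It gives
$$
|\Gamma_{r,\epsilon}|\ge N(r)-N(r-\epsilon)\sim\bigl(1-e^{-(n-1)\epsilon}\bigr)\frac{e^{(n-1)r}}{(n-1)r}.
$$
We have $\Gamma^\delta_{r,\epsilon}\subset\NC^\delta_{r+\epsilon}$, and $\delta=r^{-\kappa}$ lies in $[e^{-(r+\epsilon)/4},1]$ for large $r$. Hence Theorem \ref{thm-count} yields
$$
\frac{|\Gamma^\delta_{r,\epsilon}|}{|\Gamma_{r,\epsilon}|}=O\bigl(r^2\delta^{n-2}\bigr)=O\bigl(r^{2-(n-2)\kappa}\bigr),
$$
with implied constants depending on $\M$ and $\epsilon$. The last exponent is negative. \qed

\begin{remark}
The upper bound counts all oriented closed geodesics, and the lower bound only primitive ones. So the proof is unaffected if one discards non-primitive geodesics, and it loses at most a factor of two if one forgets orientations.
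\end{remark}

\subsection{Outline and organization}
A non-collared geodesic contains an arc which is $O(\delta)$-close to a geodesic loop based at one of the $O(\delta^{-n})$ points of a $\delta$-net. Two geodesics which are this close remain a bounded distance apart for an extra time $\log(1/\delta)$ at each end. Thus a loop of length $D$ pins down a piece of the closed geodesic of length $D+2\log(1/\delta)$. By volume, the rest can be chosen in $O(\delta^{2n-2}e^{(n-1)(r-D)})$ ways. Summing over loops and base points produces the factor $\delta^{2n-2}\delta^{-n}=\delta^{n-2}$.

The net, the based loops, and the summation over loops by length are taken from \cite{l-m}. Fixing the shorter arc cut off by a crossing and gaining on the longer one is also the plan in \cite{h-y}, and the time scale $\log(1/\delta)$ is standard in hyperbolic dynamics. What we add is the direct count in Lemma \ref{lem-follow}. It replaces the passage in \cite{l-m} from closed geodesics to sets of unit vectors and back, so that Liouville measure, Bowen balls, stable and unstable leaves, Sasaki distance estimates and the closing of almost periodic orbits are not needed. The exponent improves because we start each closed geodesic at its near crossing, and do not sum over the time at which the crossing occurs.

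Section 2 contains three elementary facts about $\Ha^n$. In Section 3 we derive Theorem \ref{thm-count} from Lemma \ref{lem-follow}, and Section 4 proves that lemma.

\section{Hyperbolic geometry background}

\subsection{Orbits and nets}
The first two facts are the usual packing estimates.

\begin{lemma}\label{lem-orbit}
There is a constant $C_1$ such that for all $x,y\in\Ha^n$ and $R\ge 0$,
$$
|\{g\in G:\dis(x,gy)\le R\}|\le C_1e^{(n-1)R}.
$$
\end{lemma}

\begin{proof}
The open balls of radius $\inj$ about these points $gy$ are disjoint. They lie in a ball of radius $R+\inj$, whose volume is $O(e^{(n-1)R})$.
\end{proof}

\begin{lemma}\label{lem-net}
There is a constant $C_2$ such that for each $0<\delta\le1$ one can find a set $\mathcal P\subset\Ha^n$ with $|\mathcal P|\le C_2\delta^{-n}$, such that every point of $\M$ has a preimage within distance $\delta$ of $\mathcal P$.
\end{lemma}

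\begin{proof}
A closed ball of radius $\operatorname{diam}(\M)$ in $\Ha^n$ projects onto $\M$. Take for $\mathcal P$ a maximal $\delta$-separated subset of this ball. The open balls of radius $\delta/2$ about the points of $\mathcal P$ are disjoint, have volume at least a constant times $\delta^n$, and lie in a ball of radius $\operatorname{diam}(\M)+1$.
\end{proof}

\subsection{Extending nearby geodesic arcs}
The third fact expresses that geodesics diverge at most exponentially.

\begin{lemma}\label{lem-extend}
There is a constant $K$ with the following property. Let $0<\delta\le 1$, $L=\log(1/\delta)$, and $D\ge\inj$. If two unit speed geodesics $\alpha,\beta:\R\to\Ha^n$ satisfy $\dis(\alpha(t),\beta(t))\le 5\delta$ for $t=0$ and $t=D$, then
$$
\dis(\alpha(t),\beta(t))\le K\qquad\text{for $t=-L$ and $t=D+L$.}
$$
\end{lemma}

\begin{proof}
In the hyperboloid model $\cosh\dis(x,y)$ is bilinear in $x$ and $y$, and unit speed geodesics have the form $t\mapsto e^tu+e^{-t}v$. Therefore
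$$
f(t):=\cosh\dis(\alpha(t),\beta(t))-1=A_-e^{-2t}+A_0+A_+e^{2t}
$$
for some real numbers $A_-,A_0,A_+$. The function $t\mapsto\dis(\alpha(t),\beta(t))$ is convex \cite[Proposition II.2.2]{b-h}, so on $[0,\inj]\subset[0,D]$ we have
$$
0\le f\le\cosh(5\delta)-1\le\delta^2\cosh 5.
$$
Both $\max_{[0,\inj]}|f|$ and $|A_-|+|A_0|+|A_+|$ are norms on the three-dimensional space spanned by $e^{-2t},1,e^{2t}$, and hence they are equivalent. It follows that $|A_-|+|A_0|+|A_+|\le C\delta^2$, where $C$ depends only on $\inj$. Thus $f(-L)\le C\delta^2e^{2L}=C$, which is the claim for $t=-L$. The substitution $t\mapsto D-t$ gives the claim for $t=D+L$.
\end{proof}

\section{The number of non-collared geodesics}

Fix $r\ge1$ and $e^{-r/4}\le\delta\le1$ from now on. We think of a pair $(p,a)$, with $p\in\Ha^n$ and $a\in G\setminus\{1\}$, as the based geodesic loop in $\M$ covered by the segment from $p$ to $ap$.

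\begin{definition}\label{def-follow}
A closed geodesic $\gamma$ follows $(p,a)$ if it has a lift $\alpha$ such that
$$
\dis(\alpha(0),p)\le\delta\qquad\text{and}\qquad\dis(\alpha(s),ap)\le2\delta
$$
for some $0\le s\le\len(\gamma)/2$. The closed geodesics of length at most $r$ that follow $(p,a)$ form the set $\F(p,a)$.
\end{definition}

In this situation the triangle inequality gives
\begin{equation}\label{eq-length}
|\dis(p,ap)-s|\le3\delta.
\end{equation}

\begin{lemma}\label{lem-follow}
There is a constant $C_3$ such that for all $p\in\Ha^n$ and $a\in G\setminus\{1\}$,
$$
|\F(p,a)|\le C_3\,\delta^{2n-2}e^{(n-1)(r-\dis(p,ap))}.
$$
\end{lemma}

\subsection{Proof of Theorem \ref{thm-count}}
Take $\mathcal P$ from Lemma \ref{lem-net}. We first check that every $\gamma\in\NC^\delta_r$ follows some pair $(p,a)$ with $p\in\mathcal P$.

There are two points of $\Sp^{\len(\gamma)}$ at which the collar condition fails. After a rotation they are $0$ and $s$, where $0\le s\le\len(\gamma)/2$. So the number $\dis_\M(\gamma(0),\gamma(s))$ is less than $\delta$ and different from $s$. Choose a lift $\alpha$, with $\alpha(0)$ over $\gamma(0)$, and a point $p\in\mathcal P$ such that $\dis(\alpha(0),p)\le\delta$. Then choose $a\in G$ with
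$$
\dis(a\alpha(0),\alpha(s))=\dis_\M(\gamma(0),\gamma(s)).
$$
We have $a\ne1$, because $\dis(\alpha(0),\alpha(s))=s$. Also $\dis(\alpha(s),ap)\le2\delta$ by the triangle inequality. Hence $\gamma\in\F(p,a)$.

By (\ref{eq-length}) we have $0<\dis(p,ap)\le r/2+3\le 4r$. So $k-1<\dis(p,ap)\le k$ for some integer $1\le k\le5r$. For given $p$ and $k$, Lemma \ref{lem-orbit} leaves at most $C_1e^{(n-1)k}$ choices of $a$. Lemma \ref{lem-follow} now gives
\begin{align*}
|\NC^\delta_r|&\le C_2\delta^{-n}\sum_{1\le k\le5r}C_1e^{(n-1)k}\cdot C_3\,\delta^{2n-2}e^{(n-1)(r-k+1)}\\
&\le 5e^{n-1}C_1C_2C_3\;r\,\delta^{n-2}e^{(n-1)r},
\end{align*}
as required. \qed

\section{Proof of Lemma \ref{lem-follow}}

Put $D=\dis(p,ap)$ and $L=\log(1/\delta)$. Then $D\ge2\inj$ since $a\neq 1$, and $4L\le r$ since $\delta\ge e^{-r/4}$. Let $\beta:\R\to\Ha^n$ be the unit speed geodesic with $\beta(0)=p$ and $\beta(D)=ap$, and set
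$$
x=\beta(D+L),\qquad y=\beta(-L).
$$
These two points depend only on $p$, $a$ and $\delta$.

Let $\gamma\in\F(p,a)$ have length $\ell$. Take $\alpha$ and $s$ as in Definition \ref{def-follow}, and $g\in G$ as in (\ref{eq-deck}). We have $\dis(\alpha(0),\beta(0))\le\delta$, and by (\ref{eq-length}),
$$
\dis(\alpha(D),\beta(D))\le|D-s|+\dis(\alpha(s),ap)\le5\delta.
$$
By Lemma \ref{lem-extend}, the point $x$ is within $K$ of $\alpha(D+L)$, and $y$ is within $K$ of $\alpha(-L)$. Applying $g$, we see that $gy$ is within $K$ of $\alpha(\ell-L)$. Consequently
$$
\dis(x,gy)\le|\ell-D-2L|+2K.
$$
Since $\ell\le r$, we have $\ell-D-2L\le r-D-2L$. For the opposite sign, (\ref{eq-length}) gives $2D\le2s+6\le\ell+6$, and adding $4L\le r$ we get $D+2L-\ell\le r-D-2L+6$. In both cases
\begin{equation}\label{eq-ball}
\dis(x,gy)\le r-D-2L+2K+6.
\end{equation}

As $g$ determines $\gamma$, the size of $\F(p,a)$ is at most the number of elements $g\in G$ satisfying (\ref{eq-ball}). There are none if the right side is negative, and otherwise Lemma \ref{lem-orbit} applies. Using $e^{-L}=\delta$, we conclude that
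$$
|\F(p,a)|\le C_1e^{(n-1)(2K+6)}\,\delta^{2n-2}e^{(n-1)(r-D)}.
$$
This is the lemma, with $C_3=C_1e^{(n-1)(2K+6)}$. \qed

\end{document}
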